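\documentclass{amsart}
\usepackage{amssymb}
\title{Fields of Every Existential Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\rk}{\operatorname{rk}^{\exists}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\begin{abstract}
The existential rank of a field is the least number of quantifiers
that suffices to define all of its diophantine sets. We show that
every integer $n \geq 2$ is the existential rank of some field, in
every characteristic. This completes the determination of the values
of this invariant. The examples are built by adjoining points to the
members of a suitable pencil of curves.
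\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some motivation}
Let $F$ be a field. A set $D \subset F^d$ is \emph{diophantine} if
\[ D = \{ x \in F^d \mid F \models \exists w_1 \cdots \exists w_m \
\theta(x,w) \} \]
for a quantifier-free formula $\theta$ in the language of rings, with
parameters from $F$. The least possible $m$ is the \emph{existential
rank} of $D$. The supremum of these ranks, over all $d$ and all
diophantine $D \subset F^d$, is the existential rank $\rk(F)$ of the
field. This invariant was studied by Daans, Dittmann and Fehm
\cite{DDF}; see also Pasten \cite{Pasten}.

Which values does it take? Algebraically closed fields have rank $0$,
the fields $\R$ and $\Q_p$ have rank $1$, and $\F_p((t))$ has infinite
rank \cite{DDF}. The problem of the intermediate values goes back to
\cite[Question 8.27]{DDF}. Very recently Fehm and Hu \cite{FH} used
the new diophantine definitions of $\Z$ in $\Q$ (e.g. \cite{BB}) to
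prove that $\rk(\Q)$ is finite, and they indicate the upper bound
$2801$. Since $\rk(\Q) \geq 2$ \cite[Theorem 8.10]{DDF}, at least one
intermediate value occurs. As far as we know, however, no particular
integer $n \geq 2$ has been shown to occur, nor has it been shown that
the finite values are unbounded. Here we prove that they all occur.

\subsection{Statements of the main results}

\begin{thm}
\label{THM1}
Let $p$ be zero or a prime, and let $n \geq 2$ be an integer. There is
a countable field $F$ of characteristic $p$ with $\rk(F) = n$. More
precisely, every diophantine subset of every $F^d$ has rank at most
$n$, and some diophantine subset of $F$ has rank exactly $n$.
\end{thm}

\noindent The geometry needed in characteristic zero is different from
that needed in characteristic $p$, so we isolate what the two cases
have in common.

Let $K_0$ be a countably infinite field. Fix a polynomial
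$\pi \in K_0[A,B]$ with $\pi(0,0) = 0$, and polynomials
$P_1,\ldots,P_r \in K_0[Z,S,V]$ which are monic of degree two in $V$.
For a field $K \supset K_0$, put
\[ T(K) = \{ (z,s) \in K \times K^{\times} \mid \text{each }
P_j(z,s,V) \text{ has two distinct roots in } K \}. \]
One should think of $s$ as the parameter of a pencil of curves and of
$z$ as a coordinate on the corresponding curve. Finally, let $\KK$ be
a class of countable extension fields of $K_0$ which contains $K_0$
and is closed under isomorphisms over $K_0$, under passage to
intermediate fields, and under unions of increasing sequences.

\begin{thm}
\label{THM2}
Suppose that:
\begin{enumerate}
\item[(i)] For every $K \in \KK$, the map $\pi: K^2 \to K$ is
injective.
\item[(ii)] $T(K_0) = \emptyset$.
\item[(iii)] For every $K \in \KK$, the rational function field
$K' = K(x)$ lies in $\KK$, and $T(K') = T(K)$.
\item[(iv)] For every $K \in \KK$ and $s \in K^{\times}$, there are an
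extension $K' = K_s \in \KK$ of $K$ and an element $z \in K'$,
transcendental over $K$, with $T(K') = T(K) \cup \{(z,s)\}$.
\item[(v)] In (iii) and (iv), if $a,b \in K'$ and $\pi(a,b) \in K$,
then $a,b \in K$.
\end{enumerate}
Then for every $n \geq 2$ there is a field $F \in \KK$ with
$\rk(F) = n$, and this rank is attained by a subset of $F$.
\end{thm}

\noindent Remark 1.1: By (iv) we may give a point to any one curve of
the pencil without affecting the others, and by (i) a single parameter
can encode a formula together with a tuple. We can therefore arrange
that an existential formula holds at a tuple exactly when $n-1$
designated curves all have points. This gives the upper bound. For the
lower bound we show that a witness to a formula with $n-1$ quantifiers
can account for new points on at most $n-2$ curves.

\medskip
\noindent Remark 1.2: We use none of the recent work on Hilbert's
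tenth problem. Apart from standard facts about curves, the only input
is the Brownawell--Masser inequality, and that only in characteristic
zero.

\medskip
The construction leaves room to prescribe further diophantine sets. In
particular, the condition that $\Z$ be diophantine is compatible with
every finite rank $n \geq 2$.

\begin{thm}
\label{THM3}
Let $n \geq 2$, and let $\mathcal{A}$ be any subset of $\Z$. There is
a countable field of characteristic zero and existential rank $n$ in
which $\mathcal{A}$ is diophantine. Consequently there are
$2^{\aleph_0}$ pairwise nonisomorphic countable fields of existential
rank $n$.
\end{thm}

\noindent All three theorems are proved in $\S 2$. In $\S 3$ we change
the field of constants and list some questions that remain open.

\subsection{Connections with earlier constructions}
Several of our tools have been used before for other purposes. Miller,
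Poonen, Schoutens and Shlapentokh \cite{MPSS} encode graphs in fields
by adjoining generic points to selected curves. Johnson and Ye
\cite{JY} study fields which are generic subject to a fixed curve
having no new points. In characteristic zero we control the points of
a family of double covers through their common quotient, as Clark does
for quadratic twists in the proof of \cite[Theorem 2]{Clark}.
Cornelissen \cite{Cornelissen} obtained injective polynomials over
function fields, and ours are of the same kind.

The relation between quantifiers and transcendence degree is from
\cite{DDF}, as is the observation that several separable algebraic
unknowns can be merged into one. We reprove the little that we need of
both. The relation $\leq$ below is modeled on Hrushovski's
self-sufficient embeddings \cite{Hrushovski}, and the chain arguments
are the usual ones for existentially closed structures \cite{Hodges}.

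\section{Proofs}

\noindent \emph{Proof} of Theorem \ref{THM2}: Put $m = n-1 \geq 1$.

\medskip
\noindent \emph{Step 1: merging quadratic conditions.} Let
$Q_1,\ldots,Q_k$ be monic quadratic polynomials over a field
$F \supset K_0$. We claim that the condition ``each $Q_j$ has two
distinct roots in $F$'' can be expressed, uniformly in the
coefficients, with one existential quantifier.

For $c \in K_0$ put
\[ \Phi_c(W) = \prod \Bigl( W - \sum_{j=1}^k c^j \alpha_j \Bigr), \]
where the product runs over the $2^k$ ways of choosing a root
$\alpha_j$ of each $Q_j$, counted with multiplicity. The coefficients
of $\Phi_c$ are polynomials in $c$ and the coefficients of the $Q_j$.
Fix a set $C \subset K_0$ with $k4^k$ elements, and consider the
formula
\[ \exists w \ \bigvee_{c \in C} \bigl( \operatorname{disc} \Phi_c
\neq 0 \ \wedge \ \Phi_c(w) = 0 \bigr). \]
If every $Q_j$ is separable, then two different choices of roots give
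the same sum for at most $k$ values of $c$, so $\Phi_c$ is separable
for some $c \in C$. Hence the condition implies the formula.
Conversely, suppose that $\Phi_c$ is separable and has a root in $F$.
Then every $Q_j$ is separable. The root comes from a unique choice
$(\alpha_j)$, which is therefore fixed by the absolute Galois group of
$F$. So each $Q_j$ splits over $F$, and the claim is proved.

\medskip
\noindent \emph{Step 2: codes.} Let $\varphi_1,\varphi_2,\ldots$ list
the existential formulas without parameters, with $\varphi_e$ in
$d_e \geq 1$ free variables. Write $\varphi_e(K) \subset K^{d_e}$ for
the set that $\varphi_e$ defines over $K$. We reserve the index
$e = 0$ for the set that will have rank $n$, and put $d_0 = 1$.

Define $\pi_1(x_1) = x_1$ and
$\pi_{d+1}(x_1,\ldots,x_{d+1}) = \pi(x_1,\pi_d(x_2,\ldots,x_{d+1}))$.
Choose pairwise distinct elements $a_{e,i} \in K_0^{\times}$ for
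$e \geq 0$ and $1 \leq i \leq m$. For $K \in \KK$ and $x \in K^{d_e}$
put
\[ \sigma_{e,i}(x) = \pi(a_{e,i},\pi_{d_e}(x)). \]
By (i), this element is nonzero and determines the triple $(e,i,x)$.
Let $U(K)$ be the set of $s$ such that $(z,s) \in T(K)$ for some $z$,
and put
\[ D_e(K) = \{ x \in K^{d_e} \mid \sigma_{e,i}(x) \in U(K)
\text{ for } i = 1,\ldots,m \}. \]
By Step 1, $D_e(K)$ is defined by an existential formula over $K_0$
with $m+1 = n$ quantifiers, the same formula for all $K \in \KK$.

Call $K \in \KK$ \emph{sound} if $D_e(K) \subset \varphi_e(K)$ for all
$e \geq 1$. The field $K_0$ is sound by (ii), and the union of an
increasing sequence of sound fields is sound.

For $K \in \KK$, $e \geq 0$ and $x \in K^{d_e}$, let $K[e,x]$ be the
field obtained by applying (iv) successively to
$s = \sigma_{e,1}(x),\ldots,\sigma_{e,m}(x)$. Then
\[ U(K[e,x]) = U(K) \cup \{\sigma_{e,1}(x),\ldots,\sigma_{e,m}(x)\}
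\subset K. \]
By repeated use of (v), a tuple over $K[e,x]$ with a code in $K$ has
all its coordinates in $K$. Since a code determines its triple, it
follows that
\begin{equation}
\label{EQ1}
D_e(K[e,x]) = D_e(K) \cup \{x\}, \qquad
D_{e'}(K[e,x]) = D_{e'}(K) \quad (e' \neq e).
\end{equation}
In the same way, (iii) and (v) show that passing from $K$ to a
rational function field over $K$ changes none of the sets $D_e$.

\medskip
\noindent \emph{Step 3: two relations between fields.} For fields
$K \subset K'$ in $\KK$, write $K \leq K'$ if
\[ \# \bigl( T(L) \setminus T(K) \bigr) \leq \trdeg(L/K) \]
for every intermediate field $L$. Write $K \preceq K'$ if, in
addition, $D_0(K') \cap K = D_0(K)$. Both relations pass from $K'$ to
intermediate fields. The extensions in (iii) and (iv) satisfy
$K \leq K'$.

Both relations are transitive. Indeed, let $K \leq K' \leq K''$ and
$K \subset L \subset K''$. The roots of a quadratic which splits over
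both $L$ and $K'$ lie in $L \cap K'$, so
$T(L) \cap T(K') = T(L \cap K')$. Hence
\[ T(L) \setminus T(K) \subset \bigl( T(LK') \setminus T(K') \bigr)
\cup \bigl( T(L \cap K') \setminus T(K) \bigr). \]
The size of the right hand side is at most
\[ \trdeg(LK'/K') + \trdeg((L \cap K')/K) \leq \trdeg(L/K). \]
The condition on $D_0$ is plainly transitive. In particular
$K \leq K[e,x]$ for all $e$, and by (\ref{EQ1}) we have
$K \preceq K[e,x]$ when $e \geq 1$.

Finally, if $L_0 \preceq L_1 \preceq \cdots$ has union $L_{\infty}$,
then $L_j \preceq L_{\infty}$ for all $j$. This is because
$D_0(L_{\infty}) = \bigcup_i D_0(L_i)$ and, for an intermediate field
$L$, any finite subset of $T(L)$ lies in $T(L \cap L_i)$ for some $i$.

\medskip
\noindent \emph{Step 4: closed fields.} Call a sound field $K$
\emph{closed} if every existential sentence with parameters in $K$
that holds in some sound $K'$ with $K \preceq K'$ already holds in
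$K$.

Every sound field $K$ has a closed extension $K^*$ with
$K \preceq K^*$. To see this, build a sequence
$K = L_0 \preceq L_1 \preceq \cdots$ of sound fields as follows. At
stage $j$, consider one existential sentence over $L_j$. If it holds
in some sound $L'$ with $L_j \preceq L'$, take $L_{j+1} = L'$;
otherwise take $L_{j+1} = L_j$. The fields are countable, so we can
arrange that each sentence over $K^* = \bigcup_j L_j$ is considered at
some stage. Suppose that such a sentence holds in a sound $K'$ with
$K^* \preceq K'$, and that it was considered at stage $j$. Since
$L_j \preceq K'$, it holds in $L_{j+1}$, and hence in $K^*$.

If $K$ is closed, then
\begin{equation}
\label{EQ2}
D_e(K) = \varphi_e(K) \qquad \text{for all } e \geq 1.
\end{equation}
Indeed, let $x \in \varphi_e(K)$. By (\ref{EQ1}) the field $K[e,x]$ is
sound, and $K \preceq K[e,x]$. The existential sentence expressing
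that $x \in D_e$ holds in $K[e,x]$, so it holds in $K$.

\medskip
\noindent \emph{Step 5: ruling out one short formula.} Let $K$ be
closed, and let
$\psi(x) = \exists w_1 \cdots \exists w_m \ \theta(x,w)$ be a formula
over $K$ in one free variable, with $\theta$ quantifier-free. We claim
that there is a sound field $K^+$ with $K \preceq K^+$ such that
\begin{equation}
\label{EQ3}
\psi(F) \neq D_0(F) \quad \text{for every sound } F \text{ with }
K^+ \preceq F.
\end{equation}

Let $x$ be transcendental over $K$, and put $M = K(x)[0,x]$. By Steps
2 and 3, $M$ is sound, $D_0(M) = D_0(K) \cup \{x\}$, and
\[ K(x) \leq M, \qquad K \preceq M. \]
If $\psi(x)$ fails in every sound $M'$ with $M \preceq M'$, then we
may take $K^+ = M$.

Otherwise choose such an $M'$ and $w \in (M')^m$ with $\theta(x,w)$.
We may assume that $w_1,\ldots,w_m$ are algebraically dependent over
$K(x)$. For if they are independent, we can replace $w$ by a point of
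$K(x)^m$ at which none of the nonzero polynomials occurring in
$\theta(x,\cdot)$ vanishes, and this changes the truth value of no
atomic formula. Put $L = K(x,w)$. Then $L \in \KK$, $K \preceq L$, and
$\psi(x)$ holds in $L$. Since $K(x) \leq M'$ and $T(K(x)) = T(K)$, we
get
\[ \# \bigl( U(L) \setminus U(K) \bigr) \leq
\# \bigl( T(L) \setminus T(K(x)) \bigr) \leq \trdeg(L/K(x))
\leq m-1. \]

Now let $e \geq 0$ and $x' \in D_e(L)$. The $m$ elements
$\sigma_{e,i}(x')$ of $U(L)$ are distinct, so one of them, say
$s = \sigma_{e,i}(x')$, lies in $U(K) \subset K$. The equation
$\sigma_{e,i}(X) = s$ has a solution over $M'$. Since $K$ is closed
and $K \preceq M'$, it has a solution over $K$. By (i) this solution
is $x'$. Thus
\[ D_e(L) \subset K^{d_e} \qquad \text{for all } e \geq 0. \]

For $e \geq 1$ it follows, from the soundness of $M'$ and the
closedness of $K$, that
\[ D_e(L) \subset D_e(M') \cap K^{d_e} \subset
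\varphi_e(M') \cap K^{d_e} = \varphi_e(K) \subset \varphi_e(L). \]
So $L$ is sound. For $e = 0$ it follows that $x \notin D_0(L)$. If
$L \preceq F$, then $x \notin D_0(F)$, whereas $x \in \psi(F)$. Hence
$K^+ = L$ satisfies (\ref{EQ3}).

\medskip
\noindent \emph{Step 6: the field.} Starting from $K_0$ and
alternating Steps 4 and 5, we construct sound fields
\[ K_0 \preceq F_1 \preceq F_1^+ \preceq F_2 \preceq F_2^+ \preceq
\cdots \]
with every $F_j$ closed. Let $F \in \KK$ be their union. It is sound,
and $F_j^+ \preceq F$ for all $j$. By countability we can arrange that
every existential formula $\psi(x)$ over $F$ with $m$ quantifiers is
treated at one of the steps $F_j \preceq F_j^+$. By (\ref{EQ3}), none
of these formulas defines $D_0(F)$. Shorter formulas can be padded
with dummy quantifiers, so $D_0(F)$ has rank exactly $m+1 = n$.

On the other hand, (\ref{EQ2}) holds for each $F_j$, and therefore for
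$F$. Any diophantine subset of $F^d$ has the form
\[ \{ x \mid (x,c) \in \varphi_e(F) \} =
\{ x \mid (x,c) \in D_e(F) \} \]
for some $e \geq 1$ and some tuple $c$ of parameters. By Step 2 its
rank is at most $n$. \qed

\bigskip
\noindent \emph{Proof} of Theorem \ref{THM1} for $p > 0$: Let $h$ and
$f$ be polynomials of degrees $3$ and $6$ with independent
transcendental coefficients, and let $k$ be the field generated by
these coefficients over $\F_p$. Then
\[ Y: \quad v^2 + h(y)v = f(y) \]
is the generic curve of genus two. We need two facts about it. First,
its geometric automorphism group is generated by the hyperelliptic
involution (e.g. \cite{Poonen}), so every automorphism fixes the
function $y$. Second, its moduli point is not algebraic over $\F_p$,
so $Y^{(p^e)}$ is not geometrically isomorphic to $Y$ for any integer
$e \neq 0$.

Take $K_0 = k(t)$, $r = 1$, and
\[ \pi(A,B) = A^p + tB^p, \qquad
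P_1 = V^2 + h(\pi(Z,S))V - f(\pi(Z,S)). \]
Let $\KK$ be the class of countable extensions in which $K_0$ is
algebraically closed. For $K \in \KK$ we have $t \notin K^p$, and (i)
follows.

Condition (v) holds for every regular extension $K'/K$ with
$K \in \KK$. Suppose that $y = a^p + tb^p \in K$ with $a,b \in K'$.
Then $y,1,t$ are linearly dependent over $(K')^p$. The fields $K$ and
$(K')^p$ are linearly disjoint over $K^p$, so these elements are also
dependent over $K^p$. As $t \notin K^p$, this gives $y \in \pi(K^2)$.
Then $a,b \in K$, because $\pi$ is injective on $(K')^2$.

For such an extension we conclude:
\begin{equation}
\label{EQ4}
\text{if } (z,s) \in T(K') \text{ and } \pi(z,s) \in K,
\text{ then } (z,s) \in T(K).
\end{equation}
There is no nonconstant map from the projective line to $Y$, so
(\ref{EQ4}) gives (iii). For the same reason, a pair
$(z,s) \in T(k(t))$ would satisfy $z^p + ts^p \in k$. Differentiating
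with respect to $t$ gives $s = 0$, which is excluded. This proves
(ii).

For (iv), let $z$ be transcendental over $K$, put $y = z^p + ts^p$,
and let $K_s = K(z,v)$ with $v^2 + h(y)v = f(y)$. The extension
$\Kbar(z)/\Kbar(y)$ is purely inseparable of degree $p$, while
$\Kbar(Y) = \Kbar(y,v)$ is separable of degree $2$ over $\Kbar(y)$.
Hence $K_s/K$ is regular, and $\Kbar K_s = \Kbar(Y)^{1/p}$. Clearly
$(z,s) \in T(K_s)$.

Let $(z',s') \in T(K_s) \setminus T(K)$. By (\ref{EQ4}), the element
$y' = \pi(z',s')$ is transcendental over $K$. So there is a
$\Kbar$-embedding $j: \Kbar(Y) \to \Kbar(Y)^{1/p}$ with $j(y) = y'$.
The separable closure of the image of $j$ in $\Kbar(Y)^{1/p}$ is
$\Kbar(Y)^{p^e}$ for some $e \geq -1$. This is the function field of
$Y^{(p^e)}$. It has genus two, so by Riemann--Hurwitz it equals the
image of $j$. The second fact about $Y$ now gives $e = 0$, and the
first gives $y' = y$. By (i), $(z',s') = (z,s)$. Thus (iv) holds, and
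Theorem \ref{THM2} applies. \qed

\bigskip
\noindent \emph{Proof} of Theorem \ref{THM1} for $p = 0$: Put
$N = 101$ and
\[ f(Z) = Z(Z-1)(Z-2)(Z-3)(Z-5), \]
and let $Y$ be the genus two curve $v^2 = f(z)$. Take $K_0 = \Q(t)$,
$r = 2$, and
\[ \pi(A,B) = A^N + tB^N, \qquad P_1 = V^2 - f(Z), \qquad
P_2 = V^2 - (Z - t - S^N). \]
Let $\KK$ be the class of countable extensions $K$ of $K_0$ such that
$K_0$ is algebraically closed in $K$ and $\pi$ is injective on $K^2$.
Then (i) holds by definition. We will see below that $K_0 \in \KK$.

For $K \in \KK$ and $s \in K^{\times}$, the element $c = t + s^N$ is
transcendental over $\Q$. Otherwise $s$ would be algebraic over $K_0$,
so that $s \in \Q(t)$ and $c \in \Q$, and $c - t$ would be an $N$th
power in $\Q(t)$. Hence
\[ C_s: \quad v^2 = f(w^2 + c) \]
is a hyperelliptic curve of genus four. It is a double cover of $Y$
via $z = w^2 + c$. We put $K_s = K(C_s)$, and note that
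$(z,s) \in T(K_s)$.

We treat three extensions $E/k$ together: $\Q(t)/\Q$, and $K(x)/K$ and
$K_s/K$ for $K \in \KK$. In each case $E$ is the function field of a
smooth projective geometrically integral curve over $k$, of genus
$g \leq 4$, and $K_0$ is algebraically closed in $E$. As a function on
this curve, $t$ has degree at most one.

For $u_1,\ldots,u_{\ell} \in E^{\times}$ define the height
$H = - \sum_P \min_i \ord_P u_i$, where $P$ runs over the geometric
points of the curve. Let $\Sigma$ be the set of $P$ at which the
orders $\ord_P u_i$ are not all equal. Summing
$\ord_P u_i - \min_j \ord_P u_j$ over all $i$ and $P$ shows that
$\#\Sigma \leq \ell H$. The inequality of Brownawell and Masser
\cite{BM} says that if $\ell \geq 3$, $u_1 + \cdots + u_{\ell} = 0$,
and no nonempty proper subsum vanishes, then
\begin{equation}
\label{EQ5}
H \leq \tfrac{1}{2}(\ell-1)(\ell-2) \max \{ 0, \ \#\Sigma + 2g - 2 \}.
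\end{equation}

\medskip
\noindent \emph{The map $\pi$ is injective on $E^2$.} Suppose that
\[ a^N + tb^N - (a')^N - t(b')^N = 0, \qquad (a,b) \neq (a',b'). \]
The only $N$th root of unity in $E$ is $1$, so $a \neq a'$ and
$b \neq b'$. Also, $\pm t$ are not $N$th powers in $E$. Thus no two
nonzero terms cancel. There are therefore three or four nonzero terms,
and no proper subsum of them vanishes.

Let $H_0$ be the height of the tuple of nonzero elements among
$a,b,a',b'$. The nonzero terms of the equation have height at least
$NH_0 - 1$, and for them $\#\Sigma \leq 4H_0 + 2$. So (\ref{EQ5})
gives
\[ 101 H_0 - 1 \leq 3(4H_0 + 8), \]
whence $H_0 = 0$. After dividing by a common factor we may then assume
that $a,b,a',b' \in k$. For $k = \Q$ this contradicts the
transcendence of $t$, and for $k = K$ it contradicts $K \in \KK$.

Thus $K_0$, $K(x)$ and $K_s$ all lie in $\KK$. For (v), suppose that
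$a^N + tb^N = \kappa \in K$. If $\kappa = 0$, then $a = b = 0$. If
$\kappa \neq 0$, then $(a,b)$ lies on a smooth plane curve of degree
$101$ over $K$. The genus of this curve exceeds $4$, so $a,b \in K$.

\medskip
\noindent \emph{If $(z',s') \in T(E)$, then $s' \in k$.} Here $f(z')$
is a square in $E$. So either $z' \in k$, or $z'$ comes from a
nonconstant map to $Y$. In the latter case Riemann--Hurwitz shows that
$g = 4$ and that the map has degree at most $3$. In all cases,
therefore, $\deg(z'-t) \leq 6$. Moreover $z' \neq t$, since $f(t)$ is
not a square in $E$. Write
\[ (w')^2 + (s')^N + (t - z') = 0, \qquad w' \in E^{\times}, \]
and put $\delta = \deg s'$. The height of the three terms is at least
$N\delta - 6$. Every point of $\Sigma$ is a zero or pole of $s'$, a
zero or pole of $z'-t$, or a zero of $w'$. Also
$\deg w' \leq (N\delta+6)/2$. So (\ref{EQ5}) gives
\[ N\delta - 6 \leq 2\delta + 12 + \tfrac{1}{2}(N\delta + 6) + 6, \]
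that is, $97\delta \leq 54$. Hence $\delta = 0$, as claimed.

If $E = \Q(t)$, we now have $z',s' \in \Q$. Then $z' - t - (s')^N$ has
degree one and is not a square, which proves (ii). If $k = K$ and
$z' \in K$, then $(z',s') \in T(K)$, because $K$ is algebraically
closed in $E$. This proves (iii). To prove (iv) it remains to check
the following.

\medskip
\noindent \emph{If $(z',s') \in T(K_s)$ and $z' \notin K$, then
$(z',s') = (z,s)$.} We know that $s' \in K^{\times}$. Put
$c' = t + (s')^N$. Square roots $w'$ of $z' - c'$ and $v'$ of $f(z')$
define a nonconstant map $C_s \to C_{s'}$. Both curves have genus
four, so this map is an isomorphism. By the uniqueness of the
hyperelliptic pencil, $w' = \gamma(w)$ for some
$\gamma \in \PGL_2(K)$ which carries the branch set
\[ \mathcal{B}(c) = \{ \pm b_1,\ldots,\pm b_5 \}, \qquad
b_i^2 = \rho_i - c, \]
onto $\mathcal{B}(c')$. Here $\rho_1,\ldots,\rho_5$ are the roots of
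$f$.

We claim that the stabilizer of $\mathcal{B}(c)$ in $\PGL_2(\Kbar)$
consists of the two maps $w \mapsto \pm w$. Let $\eta$ lie in this
stabilizer. It is defined over $\Q(c,b_1,\ldots,b_5)$. Since $c$ is
transcendental, this field has an automorphism $\tau_i$ over $\Q(c)$
which negates $b_i$ and fixes the other $b_j$. The conjugate
$\tau_i \eta \tau_i^{-1}$ agrees with $\eta$ at every
$b \in \mathcal{B}(c)$ with $b, \eta(b) \notin \{\pm b_i\}$. There are
at least six such $b$, so the two fractional linear maps are equal.
Thus $\eta$ commutes with $\tau_i$ on $\mathcal{B}(c)$, and so
preserves the pair $\{\pm b_i\}$. This holds for every $i$, so $\eta$
agrees with one of the maps $w \mapsto \pm w$ on at least three pairs.
The claim follows.

Applying the claim to $w \mapsto \gamma^{-1}(-\gamma(w))$, we see that
$\gamma$ commutes with negation. So $\gamma(w) = \lambda w$ or
$\gamma(w) = \lambda/w$, and accordingly $z' = \mu(z)$ with
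\[ \mu(Z) = c' + \lambda^2(Z-c) \qquad \text{or} \qquad
\mu(Z) = c' + \lambda^2/(Z-c). \]
The map $\mu$ permutes $\{0,1,2,3,5\}$, so it is defined over $\Q$.
The second case is then impossible, since $\mu(\infty) = c'$ is
transcendental. In the first case $\mu$ is an affine symmetry of
$\{0,1,2,3,5\}$, hence the identity. Therefore $z' = z$ and $c' = c$.
So $(s')^N = s^N$, and $s' = s$.

All the hypotheses of Theorem \ref{THM2} have now been verified. \qed

\bigskip
\noindent \emph{Proof} of Theorem \ref{THM3}: Use the characteristic
zero data above. Add to the list in Step 2 one more index $e \geq 1$,
with $d_e = 1$, and for this index interpret $\varphi_e(K)$ as the set
$\mathcal{A} \subset K_0$, for every $K$. Steps 2 to 6 use only three
properties of the sets $\varphi_e(K)$: they increase with $K$; they
commute with unions of increasing sequences; and
$\varphi_e(K') \cap K^{d_e} = \varphi_e(K)$ when $K$ is closed, $K'$
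is sound and $K \preceq K'$. A constant set has all three. So we
obtain a field $F$ of rank $n$ with $D_e(F) = \mathcal{A}$.

Only countably many subsets of $\Z$ are diophantine in a given
countable field, and this collection depends only on the isomorphism
class of the field. Letting $\mathcal{A}$ vary therefore produces
$2^{\aleph_0}$ isomorphism classes. \qed

\section{Complements}

\subsection{Variants of Theorem \ref{THM1}}
The field of constants plays little role. In characteristic $p$, the
field $k$ may be replaced by any countable extension without changing
the proof. In characteristic zero we may take $K_0 = k(t)$ for any
countable field $k$, provided that we replace $101$ by an odd
$N \geq 101$ such that $k$ has no nontrivial $N$th root of unity. The
two height inequalities still force $H_0 = 0$ and $\delta = 0$. Such
an $N$ exists whenever $k$ is finitely generated. So every finitely
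generated field has a countable extension of existential rank $n$, for
every $n \geq 2$.

\subsection{Existential ranks of other fields}
Our fields have infinite transcendence degree, and the lower bound in
Step 5 depends on the freedom to adjoin new transcendentals. The
method does not determine $\rk(\Q)$. It also does not tell us which
ranks occur among the algebraic extensions of $\Q$.

The injective polynomial $\pi$ restricts the method as well. In our
characteristic zero examples the smooth affine curve $a^N + tb^N = 1$
has exactly one rational point, so these fields are not large. We do
not know whether a large field can have finite existential rank
greater than $1$.

\end{document}
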